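\documentclass[letterpaper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prps}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{axm}{\sc Axiom}
\newtheorem{defn}{Definition}

\begin{document}

\title{A Short Proof of the Characterization of Nested Stochastic Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kovach and Tserenjigmid's theorem that \textbf{Independence of Symmetric Alternatives} characterizes nondegenerate \textbf{Nested Stochastic Choice} (NSC) when three alternatives are mutually dissimilar. The proof divides each choice probability by its value at the full menu. One formula then defines the values of all nests, and one chain of equalities verifies the representation. The hypotheses and conclusion are those of the original theorem, and no earlier result is assumed.
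\end{abstract}

\section{Introduction}

\textbf{Nested logit} \citep{benakiva,mcfadden} describes a decision maker who first picks a group of alternatives, called a nest, and then a member of that group. \citet{kt}, henceforth KT, remove its functional form to obtain \textbf{Nested Stochastic Choice} (NSC). Their main theorem identifies this model with one axiom, \textbf{Independence of Symmetric Alternatives} (ISA), which relaxes Luce's \textbf{Independence of Irrelevant Alternatives} (IIA). This paper gives a simpler proof of that theorem.

The nests follow quickly from the axiom. The difficulty is to value all subsets of all nests on a common scale. KT take one nest as a yardstick for the others. Subsets of the yardstick then need a second definition, which passes through a second nest, and reconciling the two definitions requires a third. Their sufficiency proof has nine steps and five auxiliary facts. We instead measure every menu against the full menu. This singles out no nest, so there is one definition and nothing to reconcile.

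A variant of the bus example associated with \citet{debreu} contains the idea. A commuter has three nests: a red and a blue bus, a local and an express train, and a bicycle. Suppose that canceling only the blue bus multiplies the odds of the red bus against the bicycle by $2$, and that canceling only the express multiplies the odds of the local train against the bicycle by $3$. Now cancel both. Under ISA, trains are irrelevant to the first comparison and buses to the second, so the two factors are still $2$ and $3$. The odds of the red bus against the local train have therefore been multiplied by $2/3$. Thus each nest carries a multiplier that depends only on which of its own members remain, and this property is a restatement of NSC.

Section~\ref{model} defines NSC and rewrites it in terms of multipliers. Section~\ref{char} presents the axiom and the theorem, and Section~\ref{lit} records what is taken from earlier work. Complete proofs are in Appendix~\ref{proofs}.

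\section{Nested Stochastic Choice}\label{model}

Fix a finite set $X$ of alternatives. A \emph{menu} is a nonempty subset of $X$.

\begin{defn}
A \textbf{stochastic choice function} $p$ assigns to each menu $A$ a probability distribution $p(\cdot,A)$ on $A$.
\end{defn}

As in KT, every $p$ considered is \emph{positive}: $p(a,A)>0$ whenever $a\in A$. We write $A\cup x$ for $A\cup\{x\}$. Sets as arguments of $p(\cdot,A)$ or $u$ denote sums, as in $u(B)=\sum_{b\in B}u(b)$. Given a partition $X_1,\dots,X_K$ of $X$, we put $A_i=A\cap X_i$.

\begin{defn}
The function $p$ is a \textbf{Nested Stochastic Choice} if there are a partition of $X$ into nests $X_1,\dots,X_K$, a positive function $u$ on $X$, and a nonnegative function $v$ on subsets of nests, with $v(\emptyset)=0$, such that
\begin{equation}\label{nsc}
p(a,A)=\frac{v(A_i)}{\sum_{j=1}^K v(A_j)}\cdot\frac{u(a)}{u(A_i)}
\qquad\text{for every menu $A$ and every } a\in A_i .
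\end{equation}
\end{defn}

For a nonempty subset $B$ of a nest, \eqref{nsc} at $A=B$ requires $v(B)>0$. Call $w(B)=v(B)/u(B)$ the \textbf{multiplier} of $B$. Given $u$, choosing $v$ is the same as choosing a positive $w$. The right side of \eqref{nsc} is $u(a)w(A_i)/\sum_j v(A_j)$, and this denominator is the sum of the numerators over $A$. Hence \eqref{nsc} is equivalent to
\begin{equation}\label{odds}
\frac{p(a,A)}{p(b,A)}=\frac{u(a)}{u(b)}\cdot\frac{w(A_i)}{w(A_j)}
\qquad\text{for every menu $A$ and all } a\in A_i,\ b\in A_j ,
\end{equation}
where $i=j$ is allowed.

Call $a\in X_i$ \emph{neutral} if $w$ is constant on the subsets of $X_i$ that contain $a$. A representation is \textbf{nondegenerate} if at most one nest contains a neutral alternative, and $p$ is a nondegenerate NSC if it has such a representation. This is KT's definition; they write neutrality as $u(B)/v(B)=u(a)/v(\{a\})$ whenever $a\in B\subseteq X_i$.

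\section{Behavioral Characterization}\label{char}

\subsection{Revealed Similarity and Nondegeneracy}

KT regard two alternatives as similar when IIA holds between them.

\begin{defn}
Alternatives $a$ and $b$ are (revealed categorically) \textbf{similar}, written $a\sim_p b$, if $p(a,A)/p(b,A)$ has the same value at all menus $A$ containing both. Otherwise they are \textbf{dissimilar}.
\end{defn}

Nondegeneracy says precisely that this relation recovers the nests. We record the equivalence once and use it in both directions of the theorem.

\begin{lem}\label{nondeg}
An NSC representation of $p$ is nondegenerate if and only if the similar pairs are exactly the pairs that share a nest.
\end{lem}

\subsection{Characterization of NSC}

\begin{axm}[Independence of Symmetric Alternatives]
If $A$ is a menu, $a,b\in A$, and $x\notin A$ is similar to both of $a$ and $b$ or to neither, then
\[
\frac{p(a,A)}{p(b,A)}=\frac{p(a,A\cup x)}{p(b,A\cup x)}.
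\]
\end{axm}

\begin{thm}[KT, Theorem 1]\label{main}
Suppose that some three alternatives are pairwise dissimilar under the stochastic choice function $p$. Then \textbf{ISA} holds if and only if $p$ is a \textbf{nondegenerate NSC}.
\end{thm}

Here is an outline of the construction. The nests are the similarity classes, and $u(a)=p(a,X)$. For a nonempty $B\subseteq X_i$, let
\[
B^+=B\cup(X\setminus X_i)
\]
be the menu in which nest $i$ is cut down to $B$ and the other nests are left whole. Passing from $X$ to $B^+$ multiplies all probabilities in $B$ by one factor and all probabilities outside $X_i$ by another. We take $w(B)$ to be the quotient of the two factors. To check \eqref{odds}, we compare $a$ and $b$ with a member of a third nest, which plays the part of the bicycle.

The same menus give the parameters in closed form, and so yield KT's uniqueness result (their Proposition 1) in the setting of Theorem~\ref{main}.

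\begin{prps}[Uniqueness]\label{unique}
In a nondegenerate NSC representation with $K\ge2$, the nests are the similarity classes, and there are $\alpha_1,\dots,\alpha_K,\delta>0$ such that, for all $a\in X_i$ and nonempty $B\subseteq X_i$,
\[
u(a)=\alpha_i\,p(a,X)
\qquad\text{and}\qquad
v(B)=\delta\,p(X\setminus X_i,X)\,\frac{p(B,B^+)}{p(X\setminus X_i,B^+)} .
\]
\end{prps}

KT remark that the case of two nests calls for a modified axiom. The following example confirms that the hypothesis of Theorem~\ref{main} cannot be dropped. Let $X$ be the union of $X_1=\{a,a'\}$ and $X_2=\{b,b'\}$, and let the available members of each pair be equally likely. In a menu that meets both pairs, give $X_1$ total probability $1/2$, except at $X$, where it gets $2/3$. The odds of $a$ against $b$ are $1$ at $\{a,b\}$ and $1/2$ at $\{a,a',b\}$, so by symmetry the similarity classes are $X_1$ and $X_2$. ISA holds, because with two classes it constrains only the odds within a class. A nondegenerate representation would have nests $X_1$ and $X_2$ by Lemma~\ref{nondeg}. It would then satisfy $v(X_1)=v(\{b\})=v(\{a\})=v(X_2)$, contradicting $p(X_1,X)=2/3$.

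\section{Related Literature}\label{lit}

The model, the axiom and the theorem are due to \citet{kt}, whose proof is the only earlier one known to us. We retain several of its ingredients, numbered here as in the arXiv version. Our Steps 1 and 2 are their Steps 1 and 5 in condensed form. Lemma~\ref{nondeg} merges their Step 9 with the first step of their necessity proof. They also use a third nest as an intermediary. Our contribution is Steps 3 and 4, which replace their Steps 3, 4 and 6--8, including Facts 1--5. These two steps need no reference nest, no separate Luce representation within each nest, and no passage from probabilities of alternatives to probabilities of nests.

Reading utility off the full menu is the device used by \citet{luce} for IIA. The ratio $p(a,A)/p(a,X)$ also appears, as a ``boost factor,'' in the work of \citet{ymz} on identifying nests from experimental assortments. They assume a nested model and infer its nests, whereas here the model must be derived from the axiom. The property in our Step 2 is known in discrete choice as independence of irrelevant nests \citep[Chapter 4]{train}.

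Special cases of NSC are studied by \citet{litang}, where $v$ is additive, and by \citet{faro}, where similar alternatives are replicas. \citet{sudano} characterizes a larger class of two-stage models, in which the probability of a class may depend arbitrarily on the menu. That class requires no common scale $v$, so its characterization does not give Theorem~\ref{main}.

\appendix

\section{Proofs}\label{proofs}

\subsection{Proof of Lemma~\ref{nondeg}}

By \eqref{odds}, members of one nest are similar. Let $a\in X_i$ and $b\in X_j$ with $i\ne j$. As $A$ ranges over the menus containing $a$ and $b$, the sets $A_i$ and $A_j$ range independently over the subsets of $X_i$ containing $a$ and the subsets of $X_j$ containing $b$. So $w(A_i)/w(A_j)$ is constant if and only if its numerator and denominator both are. By \eqref{odds}, this says that $a\sim_p b$ if and only if $a$ and $b$ are both neutral. Hence some similar pair straddles two nests if and only if two nests contain neutral alternatives. \qed

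\subsection{Proof of Theorem~\ref{main}}

\noindent\textbf{Sufficiency.} Assume ISA, and for $a\in A$ put
\[
u(a)=p(a,X),\qquad q(a,A)=\frac{p(a,A)}{u(a)} .
\]
Since $u$ does not depend on the menu, the equality in ISA holds with $q$ in place of $p$. Since $q(\cdot,X)=1$, we have $a\sim_p b$ if and only if $q(a,A)=q(b,A)$ for all menus $A$ containing $a$ and $b$.

\medskip
\noindent\textbf{Step 1.} \emph{Similarity is an equivalence relation.}

\smallskip
Reflexivity and symmetry are clear. Let $a\sim_p x\sim_p b$ and $a,b\in A$. Then
\[
q(a,A\cup x)=q(x,A\cup x)=q(b,A\cup x).
\]
Hence $q(a,A)=q(b,A)$, trivially if $x\in A$ and by ISA otherwise. So $a\sim_p b$.

Take the equivalence classes $X_1,\dots,X_K$ as the nests. By hypothesis, $K\ge3$.

\medskip
\noindent\textbf{Step 2.} \emph{For $a\in A_i$ and $b\in A_j$, possibly with $i=j$, the ratio $q(a,A)/q(b,A)$ depends on $A$ only through $A_i\cup A_j$.}

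\smallskip
Every member of $A$ outside $A_i\cup A_j$ is dissimilar to both $a$ and $b$. By ISA, deleting these members one at a time leaves the ratio unchanged.

\medskip
\noindent\textbf{Step 3.} \emph{Definition of $w$.}

\smallskip
Let $B\subseteq X_i$ be nonempty, and recall that $B^+=B\cup(X\setminus X_i)$. The function $q(\cdot,B^+)$ is constant on $B$, because the members of $B$ are similar. It is constant on $X\setminus X_i$ by Step 2, because $B^+$ and $X$ agree outside $X_i$ and $q(\cdot,X)=1$. We may therefore define
\[
w(B)=\frac{q(a,B^+)}{q(z,B^+)}>0,\qquad\text{using any $a\in B$ and any $z\in X\setminus X_i$.}
\]

\medskip
\noindent\textbf{Step 4.} \emph{Equation \eqref{odds} holds.}

\smallskip
Let $a\in A_i$ and $b\in A_j$. We must show that $q(a,A)/q(b,A)=w(A_i)/w(A_j)$. If $i=j$, both sides equal $1$. Otherwise pick $z$ in a third nest $X_k$, and let $M=A\cup X_k$. The menu $M$ agrees with $A$ on $X_i\cup X_j$, with $A_i^+$ on $X_i\cup X_k$, and with $A_j^+$ on $X_j\cup X_k$. So Step 2 gives
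\[
\frac{q(a,A)}{q(b,A)}
=\frac{q(a,M)}{q(b,M)}
=\frac{q(a,M)/q(z,M)}{q(b,M)/q(z,M)}
=\frac{q(a,A_i^+)/q(z,A_i^+)}{q(b,A_j^+)/q(z,A_j^+)}
=\frac{w(A_i)}{w(A_j)} .
\]
Thus $p$ is an NSC, with $v(B)=u(B)w(B)$ and $v(\emptyset)=0$. Its nests are the similarity classes, so it is nondegenerate by Lemma~\ref{nondeg}.

\bigskip
\noindent\textbf{Necessity.} Take a nondegenerate representation of $p$. By Lemma~\ref{nondeg}, its nests are the similarity classes. Let $a\in A_i$, $b\in A_j$ and $x\notin A$. If $x$ is similar to both $a$ and $b$, then $i=j$ and the multipliers in \eqref{odds} cancel. If $x$ is similar to neither, then adding $x$ changes neither $A_i$ nor $A_j$. In both cases the right side of \eqref{odds} is the same at $A$ and at $A\cup x$, which is ISA. \qed

\subsection{Proof of Proposition~\ref{unique}}

Lemma~\ref{nondeg} identifies the nests. By \eqref{odds} at $A=X$, the function $u$ is proportional to $p(\cdot,X)$ on each nest. Put $\delta=\sum_j v(X_j)$. Applying \eqref{nsc} first to $B^+$ and then to $X$ gives
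\[
\frac{p(B,B^+)}{p(X\setminus X_i,B^+)}
=\frac{v(B)}{\sum_{j\ne i}v(X_j)}
=\frac{v(B)}{\delta\,p(X\setminus X_i,X)},
\]
which is the stated formula for $v$. \qed

\end{document}
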